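\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ets}{\stackrel{\wedge}{*}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Para}{\par\vspace{.4cm}\noindent}

\begin{document}
\begin{center}{\bf\Large Dimension Quotients and Torsion in the Abelianization}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{small}\begin{quote}\centerline{\sf Abstract}\medskip
We prove that $D_5(G)=\gamma_5(G)$ whenever the exterior torsion square of $G_{ab}$ vanishes. This removes two of the three hypotheses from a theorem of Hartl, Mikhailov and Passi. More generally, when $G_{ab}$ has $p$-rank at most one, $p$-torsion can occur in the $n$-th dimension quotient precisely for $n\ge 2p+2$. For $p$-rank two the condition becomes $n\ge p+3$.
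\end{quote}\end{small}
\tableofcontents

\section{Introduction}

For a group $G$, write $\mathfrak g$ for the augmentation ideal of $\Z[G]$, $D_n(G)=G\cap(1+\mathfrak g^n)$ for the $n$-th dimension subgroup, and $\gamma_n(G)$ for the $n$-th lower central term. The dimension quotient $D_n(G)/\gamma_n(G)$ vanishes for $n\le3$ and, by a theorem of W.~Magnus \cite{Magnus}, for free groups. E.~Rips \cite{Rips} showed that it need not vanish for $n=4$. J.~A.~Sj\"ogren \cite{Sjogren} bounded its exponent in terms of $n$, K.~Tahara \cite{Tahara} proved that the exponent divides $6$ for $n=5$, and L.~Bartholdi and R.~Mikhailov \cite{BM} found dimension quotients with $p$-torsion for every prime $p$. Recently A.~Tursunbaev \cite[Theorem 1.2]{T} showed that the $n$-th dimension quotients are exactly the Abelian groups annihilated by $\lcm(1,\dots,n-2)$. Thus, among all groups, $p$-torsion occurs if and only if $n\ge p+2$.

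These bounds take no account of the structure of $G$. M.~Hartl, R.~Mikhailov and I.~B.~S.~Passi \cite{HMP} related the dimension quotients to derived functors of $G_{ab}$, notably the exterior torsion square $G_{ab}\ets G_{ab}$. They proved that $D_4(G)=\gamma_4(G)$ if this square vanishes \cite[Corollary 7.2]{HMP}, and that $D_5(G)=\gamma_5(G)$ if
\begin{equation}\label{hyp}
H_2(G)=0,\qquad G_{ab}\ets G_{ab}=0,\qquad \mathcal D_1S_3(G_{ab})=0
\end{equation}
\cite[Theorem 8.1]{HMP}. Here $\mathcal D_1S_3$ is the first derived functor of the tensor cube modulo the Lie cube.

Our aim is to remove the first and third hypotheses in (\ref{hyp}), and to find the sharp form of the result for all degrees and all primes. For an Abelian group $A$, let the {\it $p$-rank} $r_p(A)$ be the dimension of $\{a\in A\mid pa=0\}$. Then $A\ets A=0$ means that $r_p(A)\le1$ for all $p$. Put
\begin{equation}\label{nu}
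\nu(p,0)=\nu(p,1)=2p+2,\qquad \nu(p,2)=p+3 .
\end{equation}
Our main result (Theorem \ref{main}) states that, for $r\le2$, {\it there is a group $G$ with $r_p(G_{ab})\le r$ whose $n$-th dimension quotient has an element of order $p$ if and only if $n\ge\nu(p,r)$.} In particular (Corollary \ref{five}),
\[ G_{ab}\ets G_{ab}=0\quad\Longrightarrow\quad D_5(G)=\gamma_5(G), \]
and it even suffices that $r_2(G_{ab})\le1$ and $r_3(G_{ab})\le2$. The implication fails in every degree $n\ge6$, and its conclusion can fail for $2$-rank two. For torsion-free $G_{ab}$ we also find the optimal exponent, namely $\lcm(1,\dots,\lfloor n/2\rfloor-1)$ (Theorem \ref{torsionfree}).

Section \ref{functors} collects the facts on polynomial functors that we need. In section \ref{series} we pass to $N$-series and treat those which begin in weight two. The main step is the descent theorem of section \ref{descent}. It removes a generator of weight one by means of an integral substitute for the logarithm, built from Jacobson's formula for $(u+v)^p$. The vanishing theorems follow in section \ref{vanishing}. In section \ref{realization} we convert configurations of lattices into groups with controlled Abelianization, and in section \ref{examples} we construct the required examples. Section \ref{ninth} shows that the exponent bound for torsion-free $G_{ab}$ does not extend to all groups with $G_{ab}\ets G_{ab}=0$.

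Two questions remain open. For groups with $G_{ab}\ets G_{ab}=0$ we determine which primes occur in each degree, but not their exact powers. For odd $p$ and $r\ge3$, our results and those of \cite{T} decide every degree except $n=p+2$, and we do not know the least $p$-rank which allows $p$-torsion in that degree.

Background on $N$-series and augmentation ideals can be found in \cite{Lazard} and \cite{Passi}.

\section{Polynomial functors}\label{functors}

Throughout, $p$ is a prime and $\Z_p$ is the ring of $p$-adic integers. We put $[a,b]=aba^{-1}b^{-1}$ in groups and $[a,b]=ab-ba$ in rings. Longer brackets are left-normed. For an Abelian group $A$, let $SP^m(A)$ be the symmetric power and $L_m(A)$ the component of degree $m$ of the free Lie ring on $A$. By the Birkhoff--Witt theorem over $\Z$ (see \cite{Higgins}), the map $L_m(A)\to A^{\otimes m}$ is injective for every $A$. For free $A$ its image is a direct summand. We write
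\[ \theta\colon A^{\otimes m}\to L_m(A),\qquad a_1\otimes\dots\otimes a_m\mapsto[a_1,\dots,a_m]. \]

\Para{\bf The exterior torsion square.} The group $A\ets A$ is the quotient of ${\rm Tor}(A,A)$ by the diagonal generators $\tau_m(a,a)$, where $ma=0$ \cite{HMP}.

\begin{lemma}\label{rank}
The $p$-component of $A\ets A$ vanishes if and only if $r_p(A)\le1$.
\end{lemma}
\begin{proof}
We may assume that $A$ is a $p$-group. The functor commutes with directed unions, vanishes on cyclic groups, and has cross effect Tor. If $r_p(A)\le1$, then $A$ is locally cyclic. Otherwise $A$ is a direct sum of two non-zero $p$-groups, and their torsion product is non-zero.
\end{proof}

\Para{\bf The polynomial $C$.} For non-commuting variables $u,v$, put
\[ C_1(u,v)=\frac1p\Big(\sum_{i=0}^{p-1}u^ivu^{p-1-i}-[v,\underbrace{u,\dots,u}_{p-1}]\Big), \]
\[ C(u,v)=\int_0^1C_1(u+sv,v)\,ds-\frac{v^p}p . \]
Since $(-1)^i\binom{p-1}i\equiv1\bmod p$, the coefficients of $C_1$ are integers, and their sum is $1$. The term $v^p/p$ cancels the contribution of $s^{p-1}$ to the integral. Hence $C$ has coefficients in $\Z_p$. Each of its monomials involves both $u$ and $v$, and its part linear in $v$ is $C_1$. For $p=2$ we have $C=uv$. The definition gives Jacobson's formula
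\begin{equation}\label{jacobson}
(u+v)^p=u^p+v^p+J(u,v)+pC(u,v),
\end{equation}
where $J$ is a homogeneous Lie polynomial of degree $p$. Splitting the interval of integration gives, for scalars $a$ and $b$,
\begin{equation}\label{cocycle}
C(u,(a+b)v)=C(u,av)+C(u+av,bv)-C(av,bv).
\end{equation}

\begin{lemma}\label{gauss}
Let $B$ be a finite Abelian $p$-group and $y\in B$. Let $t\in B^{\otimes p}$ be a linear combination of tensors $C(b,y)$, $b\in B$. If $t$ maps to zero in the augmentation quotient $\mathfrak b^p/\mathfrak b^{p+1}$, then $t=0$.
\end{lemma}
\begin{proof}
Write $B=\bigoplus_i\Z/q_i$ with $q_1\le q_2\le\cdots$. Then $\Z_p[B]$ is a polynomial ring in variables $T_i$ modulo the elements $(1+T_i)^{q_i}-1$. Suppose that a form of degree $p$ equals $\sum f_i\cdot((1+T_i)^{q_i}-1)$ modulo degree $p+1$. The linear terms show that $f_i(0)=0$. Since $q_i$ divides $\binom{q_i}l$ for $0<l<p$, the form lies in the ideal generated by the $q_iT_i$. Thus $SP^p(B)$ embeds in $\mathfrak b^p/\mathfrak b^{p+1}$, and $t$ vanishes in $SP^p(B)$.

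The coefficient in $t$ of a word whose least index is $i$ is detected by the quotient $\bigoplus_{j\ge i}\Z/q_i$ of $B$. We may therefore assume that $B$ is free over some $\Z/p^a$. As $(p-1)!$ is invertible, polarization gives a linear map $\widehat C\colon SP^{p-1}(B)\otimes B\to B^{\otimes p}$ with $\widehat C(b^{p-1}\otimes b')=C_1(b,b')$. It lifts the multiplication into $SP^p(B)$, and
\[ C(b,y)=\widehat C\Big(\sum_{i=1}^{p-1}\frac1p\binom pi b^{p-i}y^{i-1}\otimes y\Big). \]
So $t=\widehat C(f\otimes y)$ for some $f$ with $fy=0$. Write $y=p^cy'$, where $y'$ belongs to a basis of $B$. Multiplication by $y'$ is injective on the symmetric algebra. Hence $p^cf=0$ and $f\otimes y=0$.
\end{proof}

\section{Dimension subgroups of $N$-series}\label{series}

An {\it $N$-series} is a chain of groups $G=G_1\supseteq G_2\supseteq\cdots$ with $[G_i,G_j]\subseteq G_{i+j}$. Subgroups and quotients carry the induced series. Let $\Delta_n(G)\subseteq\Z[G]$ be spanned by the products $(g_1-1)\cdots(g_s-1)$ with $g_j\in G_{i_j}$ and $\sum i_j\ge n$. Its elements are said to have {\it weight} at least $n$. The groups
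\[ D_n(G_\bullet)=G\cap(1+\Delta_n(G)) \]
form an $N$-series, and $D_2(G_\bullet)=G_2$. We always assume that $n\ge2$. For a finite $p$-group we use coefficients in $\Z_p$. This does not alter $D_n(G_\bullet)$, since $\Delta_1/\Delta_n$ is a finite $p$-group.

We shall use two standard facts. First, the diagonal $u\mapsto u\otimes u$ preserves weight. Therefore, if linear operators $\alpha_1,\dots,\alpha_s$ on $\Z[G]$ raise weight by $i_1,\dots,i_s$, then the linear extension of
\begin{equation}\label{conv}
u\mapsto\alpha_1(u-1)\cdots\alpha_s(u-1),\qquad u\in G,
\end{equation}
raises weight by $i_1+\dots+i_s$. Second, let $G=H\langle x\rangle$ with $H\supseteq G_2$, and put $\sigma(a)=xax^{-1}$. Then $\sigma-1$ raises weight on $\Z[H]$ by one. The identity $(x-1)a=\sigma(a)(x-1)+(\sigma-1)a$ gives
\begin{equation}\label{filt}
\Delta_n(G)=\sum_{l<n}\Delta_{n-l}(H)(x-1)^l+\Z[G](x-1)^n .
\end{equation}

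\begin{lemma}\label{reduction}
Suppose that $D_n(G)/\gamma_n(G)$ has an element of order $p^k>1$ and that $r_p(G_{ab})\le r$. Then there is a finite $p$-group $K$ with an $N$-series such that $K_n=1$, $K/K_2$ is generated by $r$ elements, and $D_n(K_\bullet)$ has an element of order $p^k$.
\end{lemma}
\begin{proof}
Assume that $\gamma_n(G)=1$, and let $g$ be the given element. Then $g\in D_n(K_\bullet)$ for some finitely generated subgroup $K$, with $K_i=K\cap\gamma_i(G)$. If $K/K_2$ is infinite, write $K=H\rtimes\langle x\rangle$ with $H\supseteq K_2$ and $x$ of infinite order. By (\ref{filt}), the linear map $ux^j\mapsto u$ sends $\Delta_n(K)$ into $\Delta_n(H)$. As $g\in K_2$, we may replace $K$ by $H$. After finitely many steps, $K/K_2$ is a finite subgroup of $G_{ab}$. Being finitely generated and nilpotent, $K$ has a finite $p$-quotient in which $g$ keeps its order.
\end{proof}

The next lemma is a variant of \cite[Lemma 6.1]{T} in which we control the Abelianization. It uses Lazard's polynomial sequences \cite{Lazard}.

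\begin{lemma}\label{embed}
Let $N$ be a finitely generated group with an $N$-series such that $N_n=1$. Then $N$ embeds in a finitely generated group $G$ such that $\gamma_n(G)=1$, $N_i\subseteq\gamma_i(G)$ for all $i$, and $G_{ab}$ is the direct sum of a free Abelian group and a quotient of $N/N_2$. In particular, $D_n(N_\bullet)\subseteq D_n(G)$.
\end{lemma}
\begin{proof}
Let $s$ be the shift on the group of maps $\Z\to N$, and identify $N$ with the constant maps. Put
\[ P_i^0=N_i^{\Z},\qquad P_i^{t+1}=\{f\in P_i^t\mid[s,f]\in P_{i+1}^t\}. \]
The fixed points of $s$ form a Lie subring of $\bigoplus_iP_i^t/P_{i+1}^t$, so by induction each $P^t_\bullet$ is an $s$-invariant $N$-series. The intersections $P_i=\bigcap_tP_i^t$ form an $N$-series with $[s,P_i]\subseteq P_{i+1}$ and $P_n=1$. Thus $P_1\rtimes\langle s\rangle$, with $\langle s\rangle$ infinite cyclic, has class less than $n$. By induction on $t$, the map $j\mapsto a^{\binom jl}$ lies in $P_i$ whenever $a\in N_{i+l}$.

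Let $A$ be the disjoint union of finite generating sets of $N_2,\dots,N_{n-1}$. For a generator $a$ of $N_i$, put $f_a(j)=a^{\binom j{i-1}}$. Let $G\subseteq(P_1\rtimes\langle s\rangle)\times\Z^A$ be generated by $N$, $s$ and the pairs $(f_a,e_a)$, where the $e_a$ are the basis vectors. Commuting $(f_a,e_a)$ with $s$ on the left $i-1$ times gives $a$, so $N_i\subseteq\gamma_i(G)$. The projection to $\langle s\rangle\times\Z^A$ kills $N$ and maps the other generators to a basis. This gives the assertion on $G_{ab}$.
\end{proof}

The following is the counterpart, for series beginning in weight two, of the exponent bound in \cite[Proposition 8.1]{T}.

\begin{prop}\label{weighttwo}
Let $N$ be a finite $p$-group with an $N$-series such that $N=N_2$ and $N_n=1$. If $e\ge1$ is a power of $p$ and $n\le2pe+1$, then $g^e=1$ for all $g\in D_n(N_\bullet)$.
\end{prop}
\begin{proof}
We may assume that $n\ge3$. Put $m=pe$ and $B=N/N_3$. Then $g$ has trivial image in $B$.

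Let $F$ be a free group of finite rank. Identify $\Z_p[F]/\mathfrak f^{m+1}$ with a truncated free algebra by the Magnus expansion, and let $\widehat F$ be the closure of the image of $F$. For $\xi=\sum c_if_i\in\Z[F]$, put $\Omega_j=(-1)^{j-1}\sum c_i(f_i-1)^j$ and
\[ S=\sum_{0<j<m}\frac ej\,\Omega_j,\qquad \Phi(\xi)=\exp S-\frac{\Omega_e^p}{p!}. \]
We claim that $\Phi(\xi)$ is integral. Write $S=pS'+S''$, where $S''$ collects the terms with $e\mid j$. Both $S'$ and $S''$ are integral. Apart from $(S'')^p=\Omega_e^p$, a non-zero product in the expansion of $S^s$ has at most $p-1$ factors $S''$. Since $v_p(s!)\le s-p+1$ for $s\ge p$, the claim follows.

Modulo degree $m$, the element $\Phi(\xi)$ equals the group-like element $\exp(e\sum c_i\log f_i)$. If its lowest non-constant term has degree less than $m$, this term is therefore an integral Lie polynomial. It can be removed by dividing by a product of $p$-adic powers of commutators. Repeating this, we obtain
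\begin{equation}\label{Wt}
\Phi(\xi)=W+t,\qquad W\in\widehat F,\quad t\in\Z_p\otimes F_{ab}^{\otimes m}.
\end{equation}

Since $N_{2m+1}=1$, commutation defines a homomorphism $\kappa$ from $L_m(B)$ to the central subgroup $N_{2m}$. Let $\widetilde N$ be the quotient of $N\times B^{\otimes m}$ in which $\kappa(\ell)$ is identified with $\ell$ for all $\ell\in L_m(B)$. A homomorphism $\pi\colon F\to N$ extends to $\widehat F$, and the class of $(\pi W,\pi t)$ in $\widetilde N$ does not depend on the decomposition (\ref{Wt}). This class is natural for homomorphisms of free groups over $N$. The free group on the symbols $f_i$ maps both to $F$ and to the free group on the set $N$. Hence the class depends only on $\pi(\xi)\in\Z[N]$.

We compute it in two ways for $\pi(\xi)=g-1$. If $\xi=f-1$ with $f$ a free generator, then $\Phi(\xi)-f^e$ is a multiple of $(f-1)^m$, so the class is $(g^e,0)$. On the other hand, $g-1\in\Delta_n(N)$. So we may give the generators of $F$ weights at least $2$, with $\pi$ preserving weight, and take $\xi\in\Delta_n(F)$. By (\ref{conv}), the $\Omega_j$ and $\Phi(\xi)-1$ involve only monomials of weight at least $n$. The procedure above then uses only commutators of weight at least $n$. Thus $\pi W=1$, and $t$ has weight at least $n$.

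It follows that $g^e=\kappa(\ell)$ for some $\ell\in L_m(B)$ with image $\pi t$ in $B^{\otimes m}$. If $n\le2m$, then $\kappa$ is trivial. If $n=2m+1$, every monomial of $t$ contains a generator of weight at least $3$, so $\pi t=0$. Then $\ell=0$ by the Birkhoff--Witt theorem.
\end{proof}

\section{A descent theorem}\label{descent}

\begin{theorem}\label{desc}
Let $G$ be a finite $p$-group with an $N$-series such that $G_n=1$. Let $G=H\langle x\rangle$, where $H\supseteq G_2$ has index $q$ and $y=x^q$ lies in $G_2$. Suppose that either
\[ \text{\rm(a)}\ \ H=G_2\ \text{ and }\ n\le2p+1,\qquad\text{or}\qquad\text{\rm(b)}\ \ n\le p+2 . \]
If $g\in D_n(G_\bullet)$, then $g-1$ is congruent modulo $\Delta_n(H)$ to a $\Z_p$-linear combination of the elements $C(u-1,y-1)$, $u\in H$.
\end{theorem}

The proof rests on a computation in the ring $\mathcal P$ obtained from $\Z_p\langle X,Y\rangle$ by killing all words of degree at least $2p$. In this ring put
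\[ x=1+X,\quad w=1+Y,\quad Z=x^q-1,\quad Y_i=(\sigma-1)^iY, \]
where $\sigma$ is conjugation by $x$. The leading term of $Y_i$ is $({\rm ad}\,X)^iY$, and we assign it degree $i+1$; we assign $Z$ degree $1$. For $I=(i_1,\dots,i_s)$, put $Y_I=Y_{i_1}\cdots Y_{i_s}$ and $|I|=\sum i_j$. The leading terms show that the products $Y_IX^l$ of degree less than $2p$ form a basis of $\mathcal P$. Thus
\[ \mathcal P=\mathcal B\oplus\mathcal PX, \]
where $\mathcal B$ is the subalgebra spanned by the $Y_I$.

Let $\mathcal C$ be the subalgebra generated by $\mathcal B$ and $Z$. The relations
\begin{equation}\label{rel}
(1+Z)Y_i=\sum_l\binom ql Y_{i+l}(1+Z),
\end{equation}
together with the vanishing of products of degree at least $2p$, reduce every element of $\mathcal C$ to a combination of the $Y_IZ^l$ of degree less than $2p$. These products are independent, so we have a presentation of $\mathcal C$. The automorphism $\tau$ of $\mathcal P$ given by $x\mapsto x$, $w\mapsto wx^q$ preserves $\mathcal PX$. It also preserves $\mathcal C$, because
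\begin{equation}\label{tau}
\tau(Y_0)=Y_0(1+Z)+Z,\qquad\tau(Y_i)=Y_i(1+Z)\quad(i\ge1).
\end{equation}

Let $\lg(1+T)$ be the part of $\log(1+T)$ of degree less than $p$. Let $\lambda(T)$ be the part of degree less than $2p-1$ of
\[ \log(1+T)-\tfrac1p\big(\log(1+T)\big)^p . \]
The series $h=T^{-1}\log(1+T)$ is $p$-integral modulo $T^{p-1}$, and $h^p\equiv1$ modulo $(p,T^{p-1})$. Hence $\lambda(T)=T+\cdots$ has coefficients in $\Z_p$.

\begin{lemma}\label{psi}
There are elements $\psi_j\in\mathcal B$, $j\in\Z$, with the following properties.
\begin{enumerate}
\item[(i)] $\psi_0=\lambda(Y)$, and the coefficient of $Y_I$ in $\psi_j$ is a polynomial in $j$ of degree at most $|I|$.
\item[(ii)] For each $j$,
\[ \tau(\psi_j)-\psi_{j+q}=\lambda(Z)-C(Y',\eta)+\rho, \]
where $\eta=\lg(1+Z)$, the element $Y'\in\mathcal B$ is congruent to $Y$ modulo degree $2$, and $\rho\in\mathcal C$ is homogeneous of degree $2p-1$.
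\item[(iii)] The coefficient of $Y_{2p-2}$ in $\rho$ is divisible by $q$. If $p=2$, then $\rho\in\mathcal CZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\xi=\lg x$, $\mu_j=\lg(wx^j)-j\xi$, and
\[ \Psi_j=\lambda(wx^j-1)-\lambda(x^j-1)+C(\mu_j,j\xi)\in\mathcal P . \]
Let $\psi_j$ be the component of $\Psi_j$ in $\mathcal B$. The element $\Psi_j$ is a polynomial in $j$, and the coefficient of $j^l$ involves only words with at least $l$ letters $X$. These words span the same space as the $Y_IX^{l'}$ with $|I|+l'\ge l$. This proves (i).

In $\Q\otimes\mathcal P$, the elements $\hat\xi=\log x$ and $\hat\mu_j=\log(wx^j)-j\hat\xi$ agree with $\xi$ and $\mu_j$ modulo degree $p$. By (\ref{jacobson}) we have, modulo degree $2p-1$,
\begin{align*}
\Psi_j&\equiv\hat\mu_j-\tfrac1p\big((\hat\mu_j+j\hat\xi)^p-(j\hat\xi)^p\big)+C(\hat\mu_j,j\hat\xi)\\
&=\hat\mu_j-\tfrac1p\big(\hat\mu_j^p+J(\hat\mu_j,j\hat\xi)\big).
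\end{align*}
The algebra $\Q\otimes\mathcal B$ is stable under ${\rm ad}\,\hat\xi=\log\sigma$. By the Campbell--Hausdorff formula it contains $\hat\mu_j$, and hence the last expression. Therefore $\Psi_j\equiv\psi_j$ modulo degree $2p-1$.

Since $\tau(\mu_j)=\mu_{j+q}+q\xi$, formula (\ref{cocycle}) gives the exact identity
\[ \tau(\Psi_j)-\Psi_{j+q}=f(X)-C(\mu_{j+q},q\xi), \]
where $f(X)=\lambda(x^{j+q}-1)-\lambda(x^j-1)+C(q\xi,j\xi)$. Modulo degree $2p-1$,
\[ f(X)\equiv q\hat\xi-\tfrac1p(q\hat\xi)^p\equiv\lambda(Z). \]
Let $Y'$ be the component of $\mu_{j+q}$ in $\mathcal B$. Then $Y'\equiv\mu_{j+q}$ and $\eta\equiv q\xi$ modulo degree $p$. So the element $\rho\in\mathcal C$ defined by the equation in (ii) vanishes modulo degree $2p-1$, which proves (ii).

The elements $\Psi_j-\psi_j$, $f(X)$ and $\lambda(Z)$ lie in $\mathcal PX$. Hence
\[ \rho\equiv C(Y',\eta)-C(\mu_{j+q},q\xi)\pmod{\mathcal PX}. \]
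For $p=2$ we have $C(u,v)=uv$, so $\rho\in\mathcal C\cap\mathcal PX=\mathcal CZ$. Let $p$ be odd. The coefficient of $Y_{2p-2}$ in $\rho$ is that of the word $X^{2p-2}Y$. The term $C(\mu_{j+q},q\xi)$ is divisible by $q$. In $C(Y',\eta)$, this word can arise only from monomials with one factor $Y'$ and $p-1\ge2$ factors $\eta$. These vanish modulo $q$, because $\eta$ begins in degree at least $p$ modulo $q$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{desc}]
Put $\mathcal A=\Z_p[H]/\Delta_n(H)$, and let $\mathcal E\subseteq\mathcal A$ be the span of the elements $C(u-1,y-1)$. They have weight at least $2p$ in case (a), and at least $p+1$ in case (b). In both cases this is at least $n-1$.

For $u\in H$, consider the substitution
\[ \varepsilon_u\colon\quad Y_i\mapsto(\sigma-1)^i(u-1),\qquad Z\mapsto y-1 . \]
A product of degree $d$ with $s$ factors acquires weight at least $d+s$ in case (a). In case (b) it acquires weight at least $d$ plus the number of factors $Z$. Thus products of degree at least $2p$ vanish in $\mathcal A$. The relations (\ref{rel}) also hold, so $\varepsilon_u$ is a ring homomorphism $\mathcal C\to\mathcal A$. By (\ref{tau}), $\varepsilon_u\tau=\varepsilon_{uy}$.

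We show that $\varepsilon_u(\rho)=0$. In case (b) this follows from $2p-1\ge p+2$ for odd $p$, and from $\rho\in\mathcal CZ$ for $p=2$. In case (a), only the term $Y_{2p-2}$ can survive. The element $a=(\sigma-1)^{2p-3}(u-1)$ has weight at least $2p-1$, and $\sigma^q$ is conjugation by $y\in G_2$. Hence
\[ q(\sigma-1)a\equiv(\sigma^q-1)a\equiv0\pmod{\Delta_{2p+1}(H)}, \]
and Lemma \ref{psi}(iii) applies. The weights also give $\varepsilon_uC(Y',\eta)=C(u-1,y-1)$ in $\mathcal A$. Consequently
\begin{equation}\label{shift}
\varepsilon_{uy}(\psi_j)-\varepsilon_u(\psi_{j+q})\equiv\lambda(y-1)\pmod{\mathcal E}.
\end{equation}

Adjoin to the $\Z_p$-module $\mathcal A/\mathcal E$ an element $\zeta$, subject only to $q\zeta=\lambda(y-1)$. The module $\mathcal A/\mathcal E$ embeds in the result. By (\ref{shift}), the formula
\[ \phi(ux^j)=\varepsilon_u(\psi_j)+j\zeta,\qquad u\in H,\ j\in\Z, \]
defines a map on $G$, which we extend linearly.

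We claim that $\phi$ vanishes on $\Delta_n(G)$. Right multiplication by $(x-1)^l$ amounts to taking the $l$-th difference in $j$. By Lemma \ref{psi}(i), the $l$-th difference of $\psi_j$ involves only those $Y_I$ with $|I|\ge l$. By (\ref{conv}), the linear extension of $u\mapsto\varepsilon_u(Y_I)$ raises weight by $|I|$. So the first term of $\phi$ vanishes on every summand of (\ref{filt}). The term $j\zeta$ contributes only for $l=1$, through the augmentation, which is zero on $\Delta_{n-1}(H)$. This proves the claim.

Now let $g\in D_n(G_\bullet)$. Then $g\in G_2\subseteq H$ and $\phi(g-1)=0$, so $\lambda(g-1)\in\mathcal E$. We have $\lambda(g-1)=(g-1)v$ with $v\in1+\Delta_1(H)$. Such elements $v$ are invertible in $\mathcal A$ and act trivially on $\mathcal E$. Hence $g-1\in\mathcal E$.
\end{proof}

\Para{\bf Remark.} For $p=2$ the map is simply
\[ \phi(ux^j)=3u-2-u\,\sigma^j(u)+j\zeta. \]
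The left side of (\ref{shift}) is then $(y-1)-(y-1)^2-(u-1)(y-1)$, as one can check directly.

\section{The fifth and higher dimension quotients}\label{vanishing}

\begin{theorem}\label{rankone}
If $r_p(G_{ab})\le1$ and $n\le2p+1$, then $D_n(G)/\gamma_n(G)$ has no $p$-torsion.
\end{theorem}
\begin{proof}
By Lemma \ref{reduction}, it suffices to show that $D_n(G_\bullet)=1$ for a finite $p$-group $G$ with an $N$-series such that $G_n=1$ and $G/G_2$ is cyclic. Let $g\in D_n(G_\bullet)$, and apply Theorem \ref{desc}(a) with $H=G_2$.

If $n\le2p$, we get $g\in D_n(H_\bullet)$ at once. Let $n=2p+1$ and $B=G_2/G_3$. Then $g-1$ is the image of a linear combination $t$ of tensors $C(b,\bar y)$ under the product map
\[ B^{\otimes p}\to\Z_p[H]/\Delta_{2p+1}(H). \]
Project to $\Z_p[B]/\mathfrak b^{p+1}$. There $\bar g-1\in\mathfrak b^2$, so $\bar g=1$ and $t$ maps to zero. By Lemma \ref{gauss}, $t=0$, and again $g\in D_n(H_\bullet)$. In both cases Proposition \ref{weighttwo}, with $e=1$, gives $g=1$.
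\end{proof}

\begin{theorem}\label{ranktwo}
If $r_p(G_{ab})\le2$ and $n\le p+2$, then $D_n(G)/\gamma_n(G)$ has no $p$-torsion.
\end{theorem}
\begin{proof}
We may now assume that $G$ is a finite $p$-group with $G_n=1$ and $G/G_2=\langle\bar x_1\rangle\times\langle\bar x\rangle$. Let $g\in D_n(G_\bullet)$ and $H=G_2\langle x_1\rangle$. By the preceding proof, it suffices to show that $g\in D_n(H_\bullet)$. For $n\le p+1$ this is immediate from Theorem \ref{desc}(b). For $n=p+2$ that theorem gives
\[ g-1\equiv c\,C_1(X,y-1)\pmod{\Delta_{p+2}(H)}, \]
where $X=x_1-1$ and $c\in\Z_p$.

Let $d$ be the order of $\bar x_1$. Write $B=G_2/G_3$ additively, and let $b\in B$ be the class of $x_1^d$. The group $H/G_3$ is Abelian, and its group ring modulo the ideal generated by $\mathfrak b^2$ is
\[ (\Z_p\oplus B)[X]\big/\big((1+X)^d-1-b\big),\qquad B^2=0 . \]
So there are $f\in\Z_p[X]$ and $\beta\in B[X]$ with
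\[ c\bar yX^{p-1}-\bar g\equiv(f+\beta)\big((1+X)^d-1-b\big)\pmod{(X^{p+2},\,BX^p)}. \]
The component in $\Z_p[X]$ shows that $X^{p+1}$ divides $f$. The coefficient of $X^{p-1}$ then shows that $c\bar y\in dB$, since $d$ divides $\binom dl$ for $0<l<p$. As $dX\in\Delta_2(H)$, it follows that $c\,C_1(X,y-1)\in\Delta_{p+2}(H)$.
\end{proof}

For $p=2$, Theorem \ref{ranktwo} can also be read off from the known descriptions of $D_4$, such as \cite[section 4]{HMP}. The exponent of $D_5(G)/\gamma_5(G)$ divides $6$ \cite{Tahara}, so the two theorems and Lemma \ref{rank} give the following.

\begin{cor}\label{five}
If $r_2(G_{ab})\le1$ and $r_3(G_{ab})\le2$, then $D_5(G)=\gamma_5(G)$. In particular, this holds for every group with $G_{ab}\ets G_{ab}=0$.
\end{cor}

\section{A realization theorem}\label{realization}

Let $2\le m<n$. Let $\Lambda_1,\dots,\Lambda_{n-1}$ be finitely generated subgroups of a finite-dimensional rational vector space $V$; those not specified are understood to be zero. Put
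\[ T=\sum_{i_1+\dots+i_m=n}\Lambda_{i_1}\otimes\dots\otimes\Lambda_{i_m}\subseteq V^{\otimes m}. \]
The next construction assigns large weights to large powers, an idea used in \cite{Rips} and \cite{BM}.

\begin{theorem}\label{real}
Let $\ell\in T\cap L_m(V)$, and let $\chi\colon L_m(V)\to\Q$ be a linear form with $\chi\theta(T)\subseteq\Z$. Then there is a finitely generated group $G$ such that $\gamma_n(G)=1$, the torsion subgroup of $G_{ab}$ is generated by ${\rm rank}\,\Lambda_1$ elements, and $D_n(G)$ contains an element whose order is that of $\chi(\ell)$ in $\Q/\Z$.
\end{theorem}
\begin{proof}
Add to each of $\Lambda_2,\dots,\Lambda_{n-1}$ a lattice $\Lambda$ spanning $V$. After replacing $\Lambda$ by a suitable multiple, $\chi\theta$ is integral on all the new tensors. Choose a basis $v_1,\dots,v_r$ of $\Lambda_1$. Complete it to a basis of $V$ by elements of $\Lambda_2$ which give a basis of the image of $\Lambda_2$ in $V/\Q\Lambda_1$. Put $w_j=1$ for $j\le r$ and $w_j=2$ otherwise. Fix a positive integer $c_0$ with $c_0v_j\in\Lambda$ for all $j$. Fix finite generating sets of the $\Lambda_i$, containing $v_j$ when $i=w_j$ and $c_0v_j$ when $i\ge2$.

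We work in the tensor algebra of $V$ modulo degree $n$. Let $\mathcal O$ be the integral span of the non-empty words in the $v_j$. Let $P$ be a sufficiently divisible positive integer. We write $O(P^i)$ for an element of $c^{-1}P^i\mathcal O$, with $c$ independent of $P$.

Put $X_j=P^{w_j}v_j$. The elements $x_j=1+X_j$ generate a free nilpotent group $F$ of class $n-1$, and the $X_j$ generate the ring $\Z[F]/\mathfrak f^n$. To each chosen generator $v=\sum a_jv_j$ of $\Lambda_i$ attach the element
\[ \tilde v=\prod_jx_j^{a_jP^{i-w_j}}=1+P^iv+O(P^{i+1}), \]
which we call a {\it generator of weight $i$}. The exponents are integers by the choice of the basis. Let $F_i$ be generated by all iterated commutators in these generators, including the generators themselves, of total weight at least $i$. This is an $N$-series, and $F/F_2$ is generated by $x_1,\dots,x_r$. A commutator of weight $i$ equals $1+P^i\beta+O(P^{i+1})$, where $\beta$ is the corresponding Lie bracket.

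Since $\ell\in T$, the Lie element $P^n\ell$ has integer coefficients in the $X_j$. It is therefore an integral combination of basic brackets in them. The corresponding product of powers of commutators in the $x_j$ is an element
\[ g=1+P^n\ell+O(P^{n+1})\in\gamma_m(F). \]
We claim that $g\in D_n(F_\bullet)$. Subtract from $g-1$ the combination of products of elements $\tilde v-1$ which corresponds to an expression of $\ell$ as an element of $T$. The remainder is an integral polynomial in the $X_j$. It is $O(P^{n+1})$ and has no terms of degree less than $2$. Consider a term $bX_{j_1}\cdots X_{j_s}$ of lowest degree, and let $w=\sum w_{j_i}$. If $w\ge n$, the term lies in $\Delta_n(F)$. Otherwise $b=b'c_0P^{n-w}$, where $b'$ is an integer divisible by $P$ up to a constant factor. The product
\[ b'\big(x_{j_1}^{c_0P^{n-w}}-1\big)X_{j_2}\cdots X_{j_s} \]
lies in $\Delta_n(F)$, is $O(P^{n+1})$, and has the given term as its leading term. Subtracting such elements, degree by degree, proves the claim.

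Extend $\chi$ to a linear form on the tensor algebra which vanishes outside degree $m$. Choose $c$, independent of $P$, so that the normal subgroup $U=F\cap(1+c^{-1}P^n\mathcal O)$ contains $g$ and $F_n$. For sufficiently divisible $P$, the map
\[ \bar\chi\colon U\to\Q/\Z,\qquad1+P^na\mapsto\chi(a), \]
is a homomorphism invariant under conjugation by $F$, and the error terms above do not contribute to it. Thus $\bar\chi(g)=\chi(\ell)$. A commutator of length $m$ and weight $n$ maps to the value of $\chi$ on its Lie bracket. Every other commutator of weight at least $n$ maps to zero.

Put $N=F/\ker\bar\chi$. The hypothesis $\chi\theta(T)\subseteq\Z$, used only at this point, gives $N_n=1$. Lemma \ref{embed} completes the proof.
\end{proof}

The next lemma imposes prescribed quadratic relations without using weight one. A similar device, with auxiliary vectors for each pair of indices, appears in \cite[section 5]{T}.

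\begin{lemma}\label{quadratic}
Let $E$ be a lattice and $\mathcal R$ a finite set of tensors $u\otimes u'\in E\otimes E$. Let $\langle\mathcal R\rangle\subseteq E^{\otimes m}$ be spanned by $\mathcal R\otimes E^{\otimes m-2}$ and its images under permutations of the factors. Let $\chi_E\colon L_m(E)\to\Q$ be linear with $\chi_E\theta\langle\mathcal R\rangle\subseteq\Z$, and let $n\ge2m+2$. Then there are a space $V\supseteq E$, subgroups $\Lambda_2,\dots,\Lambda_{n-2}$, a positive integer $M$, and a linear extension $\chi$ of $M^{-1}\chi_E$ to $L_m(V)$, such that
\[ M\langle\mathcal R\rangle\subseteq T,\qquad\chi\theta(T)\subseteq\Z. \]
\end{lemma}
\begin{proof}
Write the tensors of $\mathcal R$ as $u_\alpha\otimes u_{\alpha'}$, using two new indices for each of them, and call these pairs $\{\alpha,\alpha'\}$ {\it matched}. List all other sets of one or two indices as $S_1,\dots,S_k$. Let $V_t$ be the lattice with basis $v_{t,\alpha}$, $\alpha\in S_t$. Choose a positive integer $Q$ with $Q\chi_E$ integral, and put $h=2k+1$, $M=Q^{2h}$ and
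\[ \Lambda_2=E\oplus\bigoplus_tV_t,\qquad V=\Q\otimes\Lambda_2,\qquad B'=Q^{2h+1}E\oplus\bigoplus_tQ^{2t+1}V_t . \]
Let $B$ be spanned by the vectors
\[ b_\alpha=Q^hu_\alpha+\sum_{t:\ \alpha\in S_t}Q^tv_{t,\alpha}. \]
Let $T_0$ be spanned by $B'\otimes\Lambda_2^{\otimes m-1}$, by $B\otimes B\otimes\Lambda_2^{\otimes m-2}$, and by their permutations. No $S_t$ contains a matched pair. So for such a pair
\[ b_\alpha\otimes b_{\alpha'}\equiv Mu_\alpha\otimes u_{\alpha'}\pmod{B'\otimes\Lambda_2+\Lambda_2\otimes B'}, \]
and hence $M\langle\mathcal R\rangle\subseteq T_0$.

Grade $L_m(V)$ by the degrees in the auxiliary letters $v_{t,\alpha}$. On $L_m(E)$ put $\chi=M^{-1}\chi_E$. For $S_t=\{\alpha,\beta\}$, possibly with $\alpha=\beta$, consider the component with exactly two auxiliary letters, $v_{t,\alpha}$ and $v_{t,\beta}$. There define $\chi$ by substituting $u_\alpha,u_\beta$ for these letters and applying $-Q^{-2t}\chi_E$. On all other components put $\chi=0$.

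Then $\chi\theta$ is integral on the generators of $T_0$ with a factor in $B'$. Consider a generator with factors $b_\alpha,b_\beta$ and $m-2$ basis vectors of $\Lambda_2$. If one of these basis vectors is auxiliary, each term which contributes has a factor $Q^h$, and this clears its denominator. If they all lie in $E$, the value is an integer by hypothesis when $\{\alpha,\beta\}$ is matched. Otherwise it is the sum of two opposite terms. Thus $\chi\theta(T_0)\subseteq\Z$.

Put $j=n-2m$. For $j=2$ take $\Lambda_3=B$ and $\Lambda_4=B'$, so that $T=T_0$. For $j\ge3$ take $\Lambda_3=cB$, $\Lambda_{j+1}=c^{-1}B$ and $\Lambda_{j+2}=B'$. Then $T$ is spanned by $T_0$ and by tensors with $j$ factors in $cB$ and the others in $\Lambda_2$. On the latter, $\chi\theta$ is integral for a suitable integer $c$.
\end{proof}

\section{The fifth and higher dimension quotients (continued)}\label{examples}

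\begin{theorem}\label{torsionfree}
Let $n\ge4$. If $G_{ab}$ is torsion-free, then the exponent of $D_n(G)/\gamma_n(G)$ divides $\lcm(1,\dots,\lfloor n/2\rfloor-1)$. This exponent is attained by a finitely generated nilpotent group with free Abelian $G_{ab}$.
\end{theorem}
\begin{proof}
The quotient is a torsion group \cite{Sjogren}. If $e$ is the largest power of $p$ not exceeding $\lfloor n/2\rfloor-1$, then $n\le2pe+1$. So the bound follows from Lemma \ref{reduction} and Proposition \ref{weighttwo}. By taking direct products, it remains to produce an element of order $m$ whenever $m\ge2$ and $n\ge2m+2$.

Let $\mathcal W$ be the span of the multilinear words in $e_1,\dots,e_m$, and $\mathcal L\subseteq\mathcal W$ the subgroup of Lie elements, of rank $(m-1)!$. The symmetric group $\Sigma$ acts on them by relabelling the letters. Let $Y$ be the tensor product of $\mathcal L^*$ with the quotient of $\Z[\Sigma]$ by its norm element. For a $\Sigma$-lattice $U$, the coinvariants $(Y\otimes U)_\Sigma$ are the quotient of ${\rm Hom}(\mathcal L,U)$ by the maps $\sum_{\pi\in\Sigma}\pi f\pi^{-1}$.

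Let $\omega\in Y\otimes\mathcal L$ represent the identity of $\mathcal L$. Since $\mathcal W$ is a free $\Z[\Sigma]$-module, $\omega$ vanishes in $(Y\otimes\mathcal W)_\Sigma$. The trace divided by $m!$ defines a map $(Y\otimes\mathcal L)_\Sigma\to\Q/\Z$ which sends $\omega$ to $1/m$. Lift it to a linear map $\chi_0\colon Y\otimes\mathcal L\to\Q$.

Regard $\Z\oplus Y$ as a ring with $Y^2=0$, and put $E=\bigoplus_i(\Z\oplus Y)e_i$. Define $\varphi\colon E^{\otimes m}\to Y\otimes\mathcal W$ by multiplying the coefficients, and keeping the $Y$-components of the multilinear words. It commutes with $\theta$, so $\chi_E=\chi_0\varphi$ is defined on $L_m(E)$. Let $\mathcal R$ consist of
\[ ae_i\otimes a'e_i,\qquad(ye_i-y'e_j)\otimes(e_i+e_j),\qquad(ye_i-e_j)\otimes(e_j+y'e_i). \]
Here $a,a'$ run through a basis of $\Z\oplus Y$, $y$ runs through a basis of $Y$, $i\ne j$, and $y'=(i\,j)y$. Modulo the first family, the other two say that
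\begin{equation}\label{moves}
ye_i\otimes e_j\equiv y'e_j\otimes e_i\equiv e_j\otimes y'e_i .
\end{equation}
Thus $\varphi\langle\mathcal R\rangle$ is spanned by elements $z-(i\,j)z$. Since $\theta$ commutes with relabelling, $\chi_E\theta\langle\mathcal R\rangle\subseteq\Z$.

Let $\ell\in L_m(E)$ be obtained from $\omega$ by attaching each coefficient in $Y$ to the letter $e_1$. The second congruence in (\ref{moves}) moves a coefficient from one letter to another. The first then imposes the relations of $(Y\otimes\mathcal W)_\Sigma$. Hence $\ell\in\langle\mathcal R\rangle$, while $\chi_E(\ell)\equiv1/m$. Apply Lemma \ref{quadratic}, and then Theorem \ref{real} to $M\ell$, with $\Lambda_1=0$.
\end{proof}

\begin{theorem}\label{twoexample}
For every prime $p$ and every $n\ge p+3$, there is a finitely generated nilpotent group $G$ such that the torsion subgroup of $G_{ab}$ has two generators and $D_n(G)/\gamma_n(G)$ has an element of order $p$.
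\end{theorem}
\begin{proof}
We use Theorem \ref{real} with $m=p$. Put $j=n-p\ge3$. Take lattices of rank two with bases
\[ a_s,\,b_s\quad(1\le s\le p-1),\qquad c_k,\,z_k\quad(1\le k\le2p-1). \]
Number them $V_1,V_2,\dots$ in any order, and put $V=\Q\otimes\bigoplus V_t$. With $a_0=b_p=0$, put
\[ x=\sum_sa_s+\sum_kc_k,\qquad x'=\sum_sb_s+\sum_kk\,c_k, \]
\[ y_s=b_{s+1}-a_s+\sum_kk^{p-1-s}z_k\qquad(0\le s\le p-1). \]
For positive integers $Q$ and $c$ to be chosen, take
\[ \Lambda_1=\langle x,x'\rangle,\qquad\Lambda_{j+1}=\langle y_0,\dots,y_{p-1},\,pb_1\rangle, \]
\[ \Lambda_2=c\bigoplus_tQ^tV_t,\qquad\Lambda_j=c^{-1}\bigoplus_tQ^{1-t}V_t . \]
Up to permutations, $T$ is spanned by $\Lambda_{j+1}\otimes\Lambda_1^{\otimes p-1}$, by $\Lambda_2\otimes\Lambda_j\otimes\Lambda_1^{\otimes p-2}$ and, if $j\le p$, by $\Lambda_2^{\otimes j}\otimes\Lambda_1^{\otimes p-j}$.

We first show that $\ell=[b_1,x,\dots,x]$ lies in $T$, working modulo $T$. For $t\ne t'$, the group $T$ contains $V_t\otimes V_{t'}\otimes\Lambda_1^{\otimes p-2}$. For $S\subseteq\{1,\dots,p\}$, take the word with $x'$ at the positions in $S$ and $x$ elsewhere, and replace one letter by its component $a_s$ or $b_s$. Replacing a second letter in the same way does not change the class of the result. So this class, which we call $(s,S)$, does not depend on the letter chosen. Likewise, in a word with one letter $z_k$ and the others in $\Lambda_1$, each $x'$ may be replaced by $kx$.

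For $|S|=s$ and $i\notin S$, put $y_s$ at position $i$ of the word attached to $S$. This gives
\[ (s+1,S\cup\{i\})-(s,S)\equiv\zeta_i, \]
where $\zeta_i=-\sum_kk^{p-1}x^{\otimes i-1}\otimes z_k\otimes x^{\otimes p-i}$ and the terms $(0,\cdot)$ and $(p,\cdot)$ are zero. In particular, $(1,\{i\})\equiv\zeta_i$. Summing along a maximal chain of subsets gives $\sum_i\zeta_i\equiv0$. Since $pb_1\in\Lambda_{j+1}$, we obtain $\ell\equiv\sum_i(1,\{i\})\equiv0$.

To define $\chi$, use the Lie algebra with basis $u,z$ and relation $[z,u]=z$. In it,
\[ [u+t_1z,\dots,u+t_pz]=\Big(\sum\epsilon_it_i\Big)z,\qquad(\epsilon_1,\dots,\epsilon_p)=(1,-1,0,\dots,0). \]
On the component of $L_p(\langle a_s,b_s\rangle)$ of degree $s$ in $b_s$, let $\chi$ be $1/p$ times the coefficient of $z$ after substituting $a_s\mapsto u$, $b_s\mapsto u+z$. On $L_p(\langle c_k,z_k\rangle)$, let it be $\kappa_k$ times the coefficient of $z$ after substituting $c_k\mapsto u$, $z_k\mapsto z$. Here the rational numbers $\kappa_k$ solve the Vandermonde system
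\[ \sum_k\kappa_kk^d=-\tfrac1p\,\delta_{d,\,p-1}\qquad(0\le d\le2p-2). \]
On all other multihomogeneous components put $\chi=0$. Then $\chi(\ell)=1/p$.

Let $S$ now be arbitrary and $i\notin S$. On the word with $y_s$ at position $i$, $x'$ at the positions in $S$ and $x$ elsewhere, $\chi\theta$ takes the value
\[ \frac{\epsilon_i}p\,\delta_{|S|,\,s}+\epsilon_i\sum_k\kappa_kk^{p-1-s+|S|}=0 . \]
For $s=p-1$ we have used $\sum\epsilon_i=0$. On words with $pb_1$ in place of $y_s$, the value is an integer. In $\Lambda_2\otimes\Lambda_j\otimes\Lambda_1^{\otimes p-2}$, only terms whose first two factors lie in the same $V_t$ contribute, and these carry a factor $Q$. Choosing first $Q$ and then $c$ sufficiently divisible, we get $\chi\theta(T)\subseteq\Z$. Theorem \ref{real} now applies.
\end{proof}

Theorems \ref{rankone}, \ref{ranktwo}, \ref{torsionfree} and \ref{twoexample} together give our main result.

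\begin{theorem}\label{main}
Let $p$ be a prime, let $r\in\{0,1,2\}$, and define $\nu(p,r)$ by {\rm(\ref{nu})}. There is a group $G$ with $r_p(G_{ab})\le r$ such that $D_n(G)/\gamma_n(G)$ has an element of order $p$ if and only if $n\ge\nu(p,r)$. Among the groups with $G_{ab}\ets G_{ab}=0$, such an element occurs if and only if $n\ge2p+2$.
\end{theorem}

\section{The ninth dimension quotient}\label{ninth}

By Theorem \ref{main}, the same primes occur for groups with $G_{ab}\ets G_{ab}=0$ as for groups with torsion-free $G_{ab}$. One might expect the same exponents too. This fails for $n=9$, where the bound of Theorem \ref{torsionfree} is $6$. The example uses the fact, discovered by Gupta and Kuz'min, that $[D_n(G),G]$ can be larger than $\gamma_{n+1}(G)$; see \cite[Theorem 1.4]{T}.

\begin{theorem}
There is a finitely generated group $G$ with $G_{ab}\ets G_{ab}=0$ such that $D_9(G)/\gamma_9(G)$ has an element of order $4$.
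\end{theorem}
\begin{proof}
{\it Step 1.} Take the lattices from the proof of Theorem \ref{torsionfree} for $m=2$, $n=6$, and lower their indices by one, so that $n=4$. Let $F$ and $P$ be as in the proof of Theorem \ref{real}. Consider the alternating form $\beta(u,u')=\frac12P^{-4}\chi[u,u']\in\Q/\Z$ on $F_{ab}=\sum\Z X_j$. Choose an even $d$ with $d\beta=0$, and let $U_i$ be the image of $F_i$ in $F_{ab}/dF_{ab}$. Then $U_4=0$, and $2\beta(U_i,U_j)=0$ for $i+j\ge4$. The group $K=U_1\times\frac1d\Z/\Z$ with product
\[ (u,z)(u',z')=(u+u',\,z+z'+\beta(u,u')) \]
has the $N$-series $K_i=U_i\times\frac1d\Z/\Z$ for $i\le3$, $K_4=1$. The homomorphism $F\to K$, $x_j\mapsto(X_j,0)$, preserves weight and sends $g$ to $(0,\frac12)$. Hence $(0,\frac12)\in D_4(K_\bullet)$.

Let $A$ be the finite group of maps $\Z\to K$ of the form
\[ j\mapsto(u+ju',\ z_0+z_1j+z_2j^2). \]
Put $A_1=A$. For $i\ge2$, let $A_i$ consist of the maps which can be so written with $u\in U_{\lfloor i/2\rfloor}$, $u'\in U_{\lceil i/2\rceil}$, and $z_l=0$ for $l>8-i$. Commutators in $K$ are given by $2\beta$. So in an element of $[A_i,A_{i'}]$ the coefficient of $j^l$ vanishes for $i+i'>8-l$. Thus $A_\bullet$ is an $N$-series, with $A_2=A$ and $A_9=1$. The shift $s$ satisfies $s^d=1$ and $[s,A_i]\subseteq A_{i+1}$.

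The homomorphism sending $(u,z)$ to the map $j\mapsto(ju,j^2z)$ takes $K_i$ into $A_{2i}$. Hence the central element $a\colon j\mapsto(0,j^2/2)$ lies in $D_8(A_\bullet)$. The commutator $[s,a]$ is the constant map $(0,\frac12)$, of order $2$.

{\it Step 2.} Let $E$ have basis $b,b',c,x$, and let $\mathcal R$ consist of
\[ b\otimes b,\qquad b'\otimes b',\qquad(b-b')\otimes x,\qquad c\otimes(b+b'), \]
and $(b-b'+c)\otimes(b+b'-x)$. Then $[b,b']-c\otimes x\in\langle\mathcal R\rangle$. Put $\chi_E[b,b']=\frac14$ and $\chi_E[c,x]=\frac12$, and let $\chi_E$ vanish on the other basic brackets. Apply Lemma \ref{quadratic} with $m=2$, $n=9$, and add $\Lambda_1=\Z x$ and $\Lambda_8=\Z Mc$. Then $\ell=M[b,b']$ lies in $T$. The form $\chi\theta$ is integral on the generators of $T$, except for the value $\pm\frac12$ on $Mc\otimes x$ and $x\otimes Mc$.

Carry out the construction of Theorem \ref{real} for these data. It gives a new group $F$, an element $g\in D_9(F_\bullet)$, and a quotient $N=F/\ker\bar\chi$ in which $g$ is central of order $4$. Let $\tilde c$ be the generator of weight $8$ attached to $Mc$. In $N$ it commutes with all generators of weight at least $2$, and $[\tilde x,\tilde c]=g^2$. The generators other than $\tilde c$ define an $N$-series $N^\circ_\bullet$ of $N$, with $N_9^\circ=1$ and $N/N_2^\circ$ cyclic. For sufficiently divisible $P$, the exponent sum of $\tilde x$ defines a homomorphism $N\to\Z/d$ which kills all generators of weight at least $2$. Let $N$ act on $A$ through it, with $\tilde x$ acting as $s$.

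{\it Step 3.} Let $\Gamma$ be the quotient of $A\rtimes N$ by the central element $[s,a]g^2$, of order $2$. Then $N$ embeds in $\Gamma$, and $a\tilde c$ is central in $\Gamma$. Hence
\[ \Gamma_i=A_iN_i^\circ\langle a\tilde c\rangle\quad(i\le8),\qquad\Gamma_9=1, \]
is an $N$-series with $\Gamma/\Gamma_2$ cyclic. Both $a$ and $a\tilde c$ lie in $D_8(\Gamma_\bullet)$, so $\tilde c$ does too. Thus every generator of $F$ of weight $i$ maps into $D_i(\Gamma_\bullet)$, and $\Delta_9(F)$ maps into $\Delta_9(\Gamma)$. Therefore $g$ is an element of order $4$ in $D_9(\Gamma_\bullet)$. Lemmas \ref{embed} and \ref{rank} complete the proof.
\end{proof}

\begin{thebibliography}{HMP08}
\bibitem[BM23]{BM} L.~Bartholdi and R.~Mikhailov, Group and Lie algebra filtrations and homotopy groups of spheres, {\it J. Topology} 16 (2023), 822--853.
\bibitem[HMP08]{HMP} M.~Hartl, R.~Mikhailov and I.~B.~S.~Passi, Dimension quotients, arXiv:0803.3290.
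\bibitem[Hig69]{Higgins} P.~J.~Higgins, Baer invariants and the Birkhoff--Witt theorem, {\it J. Algebra} 11 (1969), 469--482.
\bibitem[Laz54]{Lazard} M.~Lazard, Sur les groupes nilpotents et les anneaux de Lie, {\it Ann. Sci. \'Ecole Norm. Sup.} 71 (1954), 101--190.
\bibitem[Mag37]{Magnus} W.~Magnus, \"Uber Beziehungen zwischen h\"oheren Kommutatoren, {\it J. Reine Angew. Math.} 177 (1937), 105--115.
\bibitem[Pas79]{Passi} I.~B.~S.~Passi, {\it Group Rings and Their Augmentation Ideals}, Lecture Notes in Math. 715, Springer, 1979.
\bibitem[Rip72]{Rips} E.~Rips, On the fourth integer dimension subgroup, {\it Israel J. Math.} 12 (1972), 342--346.
\bibitem[Sj\"o79]{Sjogren} J.~A.~Sj\"ogren, Dimension and lower central subgroups, {\it J. Pure Appl. Algebra} 14 (1979), 175--194.
\bibitem[Tah81]{Tahara} K.~Tahara, The augmentation quotients of group rings and the fifth dimension subgroups, {\it J. Algebra} 71 (1981), 141--173.
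\bibitem[Tur26]{T} A.~Tursunbaev, Plotkin's conjectures and the classification of dimension quotients, arXiv:2612.21283.
\end{thebibliography}
\end{document}
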